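\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Dhat}{\widehat{\mathcal D}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sech}{sech}

\allowdisplaybreaks

\begin{document}

\title[Weighted Bergman projections in rank one]{Weighted Bergman projections in rank one: trees, the disc and Besicovitch sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic Bergman projection $P_\omega$ of a radial weight $\omega$ on the Euclidean ball and on the rank one symmetric spaces of noncompact type. In dimension at least three and for $p\neq2$, we prove that $P_\omega$ is bounded on $L^p(\omega)$ if and only if $\omega$ is upper doubling, and that for every other radial weight there is no bounded projection at all from $L^p(\omega)$ onto the Bergman space $A^p_\omega$. The obstruction is a Besicovitch set. We also characterize the pairs of radial weights for which $P_\omega$ is bounded on $L^p(\nu)$. The proofs explain why radial trees, the disc and spaces of higher dimension behave in three different ways.
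\end{abstract}

\maketitle

\section{Introduction}

Trees serve as models for negatively curved spaces, and much can be learnt from the places where the model stops being faithful. Chalmoukis and Monti \cite{CM}, continuing work begun in \cite{DMV}, have recently found such a place. On a radial tree the harmonic Bergman projection of \emph{every} radial weight is bounded on $L^p$ for $1<p<\infty$, whereas in the unit disc a doubling condition is required. They ask where this discrepancy comes from. In this article we settle the boundedness problem on all rank one symmetric spaces and identify the source of the discrepancy. It turns out that the disc is itself exceptional.

Throughout, $X$ is either the Euclidean unit ball of $\R^d$, with $o=0$, or a real, complex, quaternionic or octonionic hyperbolic space of real dimension $d\geq2$, with a base point $o$ and maximal sectional curvature $-1$. A function is harmonic if it is annihilated by the Laplace--Beltrami operator of $X$. We use polar coordinates $(t,\theta)\in(0,\infty)\times S$, where $S=S^{d-1}$ carries its invariant probability measure $d\theta$, and
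\[
e^{-t}=|x|\quad\text{in the ball},\qquad e^{-t}=\tanh\frac{\operatorname{dist}(o,x)}2\quad\text{otherwise}.
\]
Thus the boundary corresponds to $t=0$. For $d=2$ we get the harmonic functions in the disc $\mathbb D$.

A radial weight is a positive integrable function $\omega$ on $X$ that depends only on $t$. We write the associated measure as $d\omega(t)\,d\theta$ and put $\wh\omega(t)=\omega((0,t))$. The weight is \emph{upper doubling}, in symbols $\omega\in\Dhat$, if
\begin{equation}\tag{UD}
\wh\omega(2t)\leq C\,\wh\omega(t),\qquad t>0 .
\end{equation}
The Bergman space $A^p_\omega$ consists of the harmonic functions in $L^p(\omega)$, and $P_\omega$ is the orthogonal projection of $L^2(\omega)$ onto $A^2_\omega$.

In the disc, the problem of deciding when $P_\omega$ is bounded on $L^p(\omega)$ was posed by Dostani\'c \cite{Do}. It concerned holomorphic functions, which by M.~Riesz's theorem makes no difference. Pel\'aez and R\"atty\"a \cite{PR} proved that $\omega\in\Dhat$ is sufficient, and Li and Wang \cite{LW} proved that it is necessary when $p\ne2$; a short proof of necessity is in \cite[Appendix]{CM}. When the condition fails, one has only chosen the wrong projection. For instance, if $\omega(z)=\exp(-1/(1-|z|))$, then $P_\omega$ is bounded on $L^p(\omega^{p/2})$ by a theorem of Constantin and Pel\'aez \cite{CP}.

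In higher dimension, the results known to us concern special weights. Blasco and P\'erez-Esteva \cite{BP} constructed bounded projections in the Euclidean ball under Dini type conditions. \"Ureyen \cite{U} treated the standard weights on real hyperbolic space, and Engli\v s and Youssfi \cite{EY} studied the kernels of the standard weights on complex hyperbolic space. Our main result solves Dostani\'c's problem on all these spaces, in a form which has no counterpart in the disc.

\begin{thm}\label{thm:main}
Let $d\geq3$, let $\omega$ be a radial weight on $X$ and let $p\in(1,\infty)\setminus\{2\}$. The following are equivalent.
\begin{itemize}
\item[(a)] $P_\omega$ is bounded on $L^p(\omega)$.
\item[(b)] There exists a bounded projection of $L^p(\omega)$ onto $A^p_\omega$.
\item[(c)] $\omega\in\Dhat$.
\end{itemize}
\end{thm}

No symmetry or kernel representation is assumed for the projection in (b). This makes it possible to solve the two weight problem as well, with no a priori hypothesis on either weight. Given radial weights $\omega,\nu$, we put $\sigma=\omega^{p'}\nu^{1-p'}$, where $p'=p/(p-1)$, and
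\[
[\omega,\nu]_p=\sup_{t>0}\frac{\wh\nu(t)^{1/p}\,\wh\sigma(t)^{1/p'}}{\wh\omega(t)} .
\]

\begin{thm}\label{thm:two}
Let $d\geq3$, let $\omega,\nu$ be radial weights on $X$ and let $p\in(1,\infty)\setminus\{2\}$. Then $P_\omega$ is bounded on $L^p(\nu)$ if and only if $\omega\in\Dhat$ and $[\omega,\nu]_p<\infty$.
\end{thm}

In the disc the quantity $[\omega,\nu]_p$ was studied in \cite{PR,MOPR,PRR}. The last of these papers asks whether the moment condition obtained by testing on monomials is always sufficient. In the Euclidean ball of dimension $d\geq3$ the corresponding question has a negative answer. Indeed, the pair $(\omega,\omega^{p/2})$ from \cite{CP} has moments comparable to those in the disc, so it satisfies the moment condition, but $\omega\notin\Dhat$.

For $p\in(1,\infty)\setminus\{2\}$ the picture is now the following.
\begin{center}
\medskip
\begin{tabular}{l|c|c}
 & $P_\omega$ is bounded & $A^p_\omega$ is complemented\\ \hline
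radial trees \cite{CM} & always & always\\
the disc & iff $\omega\in\Dhat$ \cite{PR,LW} & always (Appendix)\\
$d\geq3$ & iff $\omega\in\Dhat$ & iff $\omega\in\Dhat$
\end{tabular}
\medskip
\end{center}
Two distinct mechanisms separate the rows. In each case a harmonic function is a sum of terms $\varphi(t)Y(\theta)$, and $P_\omega$ is a multiplier on the boundary whose symbol is the projection onto the radial profile $\varphi$. On a tree the nonzero values of each profile are comparable, so this projection is dominated by an average, whatever the weight. On a manifold the profiles cannot vanish and have exponentially small tails, which a non-doubling weight amplifies. This is the first mechanism.

For such a weight, the line spanned by the profile turns through a definite angle while the frequency crosses a window $[N,N+L]$ with $L\ll N$. On the circle this is harmless, since intervals are Fourier multipliers. On a boundary of dimension at least two the window is a thin spherical shell, and any projection would have to detect it. This is the second mechanism.

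We rule out the last possibility by Fefferman's use of Besicovitch sets \cite{F}. That argument was transplanted to compact manifolds in \cite{KST}, and quantitative forms for radial multipliers are in \cite{dlS}. Here the ratio $L/N$ tends to zero at an uncontrolled rate and the multiplier has no regularity, so we work directly with the spectral measures of wave packets. The windows are located by a rescaling argument borrowed from Zalcman's lemma \cite{Z}. The positive results rest on Littlewood--Paley theory for two commuting operators. We do not treat the endpoint $p=1$.

The article is organized as follows. Section 2 describes $P_\omega$ by separation of variables. Section 3 contains the sufficiency of our conditions, together with a short proof of the $L^p$ bound on trees. Section 4 is devoted to multipliers on thin shells, and Section 5 completes the proofs of the two theorems. The Appendix deals with the disc.

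We write $f\lesssim g$ if $f\leq Cg$ with $C$ depending only on $X$, $p$ and the weights, and $f\asymp g$ if also $g\lesssim f$. We write $g\otimes Y$ for the function $g(t)Y(\theta)$.

\section{Bergman projections on rank one spaces}

Put $m=0$ for the ball and for real hyperbolic space, and $m=1,3,7$ in the complex, quaternionic and octonionic cases. The Hopf fibration maps $S$, with totally geodesic fibres of dimension $m$, onto a compact rank one symmetric space $M$. This is $S$ itself, a complex or quaternionic projective space, or $S^8$. If $d\geq3$, then $\dim M\geq2$.

Let $\Lambda\geq0$ be the Laplacian of the round sphere $S$ and let $\cL$ be its horizontal part, so that $\cL=\Lambda$ if $m=0$. These operators commute, $0\leq\cL\leq\Lambda$, and both act as $-\Delta_M$ on functions which are constant on the fibres \cite{BB}. Since $\cL$ satisfies H\"ormander's bracket condition, its kernel consists of the constants and it has a least positive eigenvalue $\lambda_1$. Hence $L^2(S)$ is the orthogonal sum of the finite dimensional joint eigenspaces $\cH_\gamma$ of $(\cL,\Lambda)$, where $\gamma=(\lambda,\mu)$ is either $0$ or satisfies $\mu\geq\lambda\geq\lambda_1$.

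In geodesic polar coordinates the hyperbolic metric is
\[
dr^2+\sinh^2r\,g_H+\sinh^2r\cosh^2r\,g_V,
\]
where $g_H$ and $g_V$ are the horizontal and vertical parts of the round metric. Since $\sinh r=1/\sinh t$ and $\cosh r=\coth t$, harmonicity away from $o$ means that
\[
\partial_t^2u-b(t)\,\partial_tu=(\sech^2t\;\cL+\tanh^2t\;\Lambda)u,\qquad b(t)=(d-2)\coth t+\frac{2m}{\sinh2t}.
\]
In the Euclidean ball the same equation holds with $b=d-2$. In all cases $b$ is nonnegative, nonincreasing and convex, and $b(t)\lesssim1+1/t$. We are led to the equation
\begin{equation}\label{eq:ode}
\varphi''-b\varphi'=W\varphi,\qquad W=\lambda\sech^2t+\mu\tanh^2t,
\end{equation}
which we consider for all $\gamma=(\lambda,\mu)\in(0,\infty)^2$. We put
\[
R=R(\gamma)=\lambda^{1/2}+\mu^{1/4},\qquad\Gamma=\{\gamma:\lambda\geq\lambda_1/16,\ \mu\geq\lambda/64\}.
\]

\begin{lem}\label{lem:profile}
The solutions of \eqref{eq:ode} that are bounded as $t\to\infty$ are the multiples of a positive nonincreasing function $\varphi_\gamma$ with $\varphi_\gamma(0+)=1$. Moreover:
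\begin{itemize}
\item[(a)] $\varphi_\gamma(t)\geq e^{-4}$ for $t\leq1/R$;
\item[(b)] there is $c>0$ such that $\varphi_\gamma(t)\lesssim e^{-cRt}$ for $\gamma\in\Gamma$ and $t>0$;
\item[(c)] $|\gamma^\alpha\partial_\gamma^\alpha\varphi_\gamma(t)|\leq C_\alpha\,\varphi_{\gamma/2}(t)$ for every multi-index $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Write the equation as $(B\varphi')'=BW\varphi$, where $B'/B=-b$, so that $B>0$ is nonincreasing. If $\varphi\geq0$ and $\varphi'>0$ at some point, then $B\varphi'$ increases from there on and $\varphi$ is unbounded. Hence a bounded solution is determined by its value at one point. A positive nonincreasing solution is obtained as a limit of the solutions with $\varphi(1)=1$, $\varphi(n)=0$. The function $y=-\varphi'/\varphi\geq0$ satisfies
\begin{equation}\label{eq:riccati}
y'=y^2+by-W .
\end{equation}

On $(0,2/R]$ we have $W\leq\lambda+\mu t^2\leq5R^2$. If $y(t_0)>4R$ for some $t_0\leq1/R$, then $y'\geq y^2/2$ on $[t_0,2/R]$, and $y$ blows up before $t_0+1/(2R)$. Therefore $y\leq4R$ on $(0,1/R]$. This justifies the normalization and proves (a).

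Let $\gamma\in\Gamma$ and $t\geq1/R$. Then $R\gtrsim1$, $b\lesssim R$ and
\[
W\geq\max(\lambda/64,\mu\tanh^2t)\gtrsim\max(\lambda,\mu/R^2)\gtrsim R^2 .
\]
For a small $c>0$, equation \eqref{eq:riccati} thus gives $y'\leq-cR^2$ wherever $y\leq cR$. Since $y$ never becomes negative, $y\geq cR$ on $[1/R,\infty)$, and (b) follows.

Finally, let $Z$ be the diffusion with generator $\partial_t^2-b\partial_t$, started at $t$. Its drift is nonpositive, so it reaches $0$ at a finite time $T$. By It\^o's formula,
\[
\varphi_\gamma(t)=\mathbb E\exp\Big(-\lambda\int_0^T\sech^2Z_s\,ds-\mu\int_0^T\tanh^2Z_s\,ds\Big).
\]
Now (c) follows from $x^ke^{-x}\leq C_ke^{-x/2}$.
\end{proof}

Put $\varphi_0=1$ and let $\Pi_\gamma$ be the orthogonal projection onto $\cH_\gamma$, acting in the variable $\theta$. If $u$ is harmonic, then $\Pi_\gamma u$ solves \eqref{eq:ode} and is bounded near $o$, so
\begin{equation}\label{eq:component}
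\Pi_\gamma u=\varphi_\gamma\otimes Y\qquad\text{for some }Y\in\cH_\gamma .
\end{equation}
Conversely, every such product is harmonic, since the singularity at $o$ is removable. It follows that
\begin{equation}\label{eq:decomp}
P_\omega=\sum_\gamma P_\gamma\otimes\Pi_\gamma,
\end{equation}
where $P_\gamma$ acts in the variable $t$ and has kernel, with respect to $d\omega$,
\[
K_\gamma(t,s)=\frac{\varphi_\gamma(t)\varphi_\gamma(s)}{\mathcal N(\gamma)},\qquad\mathcal N(\gamma)=\int\varphi_\gamma^2\,d\omega .
\]

Let $\mathcal F$ be the span of the functions $g\otimes Y$ with $g$ bounded and $Y$ in some $\cH_\gamma$. It is dense in $L^p(\nu)$ for every radial weight $\nu$, and $P_\omega$ is bounded on $L^p(\nu)$ precisely when it is bounded on $\mathcal F$ for that norm. The space $A^p_\nu$ is closed, because the spherical means of $|u|^p$ increase with the radius. So a bounded extension of $P_\omega$ maps into $A^p_\nu$. It commutes with every $\Pi_\gamma$ and fixes the functions \eqref{eq:component}, so it is a projection onto $A^p_\nu$. In particular (a) implies (b) in Theorem \ref{thm:main}.

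\section{Kernel estimates and the boundedness of $P_\omega$}

For a finite measure $\omega$ on $(0,\infty)$ with $\wh\omega>0$ we define
\[
\cM_\omega g(t)=\sup_{\tau>t}\frac1{\wh\omega(\tau)}\int_{(0,\tau)}|g|\,d\omega .
\]
The intervals are nested, so $\cM_\omega$ is bounded on $L^r(\omega)$, $1<r<\infty$, with a norm depending only on $r$. In the next lemma $\nu$ is any finite measure with positive density with respect to $\omega$. The scalar inequality in its proof is contained in \cite{MOPR}; we obtain it by Lerner's argument \cite{Le}.

\begin{lem}\label{lem:vector}
Let $1<p<\infty$ and $[\omega,\nu]_p<\infty$. Let $T_i$ be operators with nonnegative symmetric kernels with respect to $d\omega$, such that $T_i|g|\leq\cM_\omega g$. Then
\[
\Big\|\Big(\sum_i|T_ig_i|^2\Big)^{1/2}\Big\|_{L^p(\nu)}\leq C\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_{L^p(\nu)},
\]
where $C$ depends only on $p$ and $[\omega,\nu]_p$.
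\end{lem}

\begin{proof}
Let $u=\cM_\sigma(g\omega/\sigma)$. On $(0,\tau)$ we have $u\geq\wh\sigma(\tau)^{-1}\int_{(0,\tau)}|g|\,d\omega$, and therefore
\[
\Big(\frac1{\wh\omega(\tau)}\int_{(0,\tau)}|g|\,d\omega\Big)^{p-1}\leq\frac{\wh\sigma(\tau)^{p-1}}{\wh\omega(\tau)^p}\int_{(0,\tau)}u^{p-1}d\omega\leq\frac{[\omega,\nu]_p^p}{\wh\nu(\tau)}\int_{(0,\tau)}u^{p-1}d\omega .
\]
Thus $(\cM_\omega g)^{p-1}\leq[\omega,\nu]_p^p\,\cM_\nu(u^{p-1}\omega/\nu)$, and
\[
\int(\cM_\omega g)^p\,d\nu\lesssim\int u^p\,d\sigma\lesssim\int|g|^p\,d\nu .
\]
By symmetry $\cM_\omega$ is also bounded on $L^{p'}(\sigma)$, which is the dual of $L^p(\nu)$ under the pairing of $L^2(\omega)$. Hence the map $(g_i)\mapsto(T_ig_i)$, on finite families, is bounded on $L^p(\nu;\ell^\infty)$ and, by duality, on $L^p(\nu;\ell^1)$. Interpolation gives the claim.
\end{proof}

This lemma already accounts for the case of radial trees. There, a function $f$ on the tree lifts to $F(n,\xi)=f(\xi_n)$, where $\xi$ is a uniformly distributed ray from the root, and the weight becomes a measure $\omega$ on the levels $n$. The decomposition in \cite[Section 2]{CM} reads $P_\omega=\sum_{k\geq0}P_k\otimes d_k$. Here the $d_k$ are the martingale differences in $\xi$, and $P_k$ projects onto a profile which vanishes for $n<k$ and lies in $[1,2)$ for $n\geq k$. Place the level $n$ at $t=2^{-n}$. Then $P_k|g|\leq4\cM_\omega g$ \emph{for every weight}, and
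\[
|\langle P_\omega F,G\rangle|\leq\Big\|\Big(\sum_k|P_kd_kF|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_k|d_kG|^2\Big)^{1/2}\Big\|_{p'}\leq C_p\|F\|_p\|G\|_{p'}
\]
by Lemma \ref{lem:vector} and Burkholder's inequality. This recovers the $L^p$ part of \cite[Theorem 1.2]{CM}, with a constant depending only on $p$.

No such uniform bound is possible for a profile that takes a small nonzero value. Suppose that $\varphi(t_0)=\varepsilon$, that $\varphi(t_1)$ is close to $1$, and that $\omega$ is close to $\delta_{t_0}+\varepsilon^2\delta_{t_1}$. For $p>2$, the projection onto $\varphi$ then has norm $\|\varphi\|_p\|\varphi\|_{p'}/\|\varphi\|_2^2\gtrsim\varepsilon^{2/p-1}$. On $X$ it is the doubling condition which keeps the tails under control.

\begin{lem}\label{lem:kernel}
Let $\omega\in\Dhat$. There is $c>0$ such that, whenever $\gamma$ and $\gamma/2$ belong to $\Gamma$,
\[
|\gamma^\alpha\partial_\gamma^\alpha K_\gamma(t,s)|\leq C_\alpha\frac{e^{-cR(t+s)}}{\wh\omega(1/R)} .
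\]
For every $c>0$, the operator with kernel $e^{-cR(t+s)}/\wh\omega(1/R)$ is pointwise dominated by a multiple of $\cM_\omega$, uniformly in $R>0$.
\end{lem}

\begin{proof}
By doubling, $\wh\omega(2^l/R)\leq C^l\wh\omega(1/R)$, so $\int e^{-cRt}d\omega\lesssim\wh\omega(1/R)$. Lemma \ref{lem:profile} then gives $\mathcal N(\gamma)\gtrsim\wh\omega(1/R)$ and $|\gamma^\alpha\partial^\alpha\mathcal N(\gamma)|\leq C_\alpha\wh\omega(1/R)$, and the estimate follows from Leibniz's rule. The second assertion follows from
\[
\frac{e^{-cR(t+s)}}{\wh\omega(1/R)}\lesssim\sum_{l\geq0}C^le^{-c2^{l-1}}\,\frac{\mathbf 1_{\{t,s<2^l/R\}}}{\wh\omega(2^l/R)} .\qedhere
\]
\end{proof}

We shall use the following multiplier theorem. The heat kernels of $\cL$ and $\Lambda$ satisfy Gaussian upper bounds with respect to their control distances, for which $d\theta$ is doubling \cite{JS}. By \cite[Theorem 3.1]{DOS} there is therefore an integer $n_0$ such that, for $A\in\{\cL,\Lambda\}$, $1<p<\infty$ and $\Phi(0)=0$,
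\begin{equation}\label{eq:MH}
\|\Phi(A)\|_{L^p(S)\to L^p(S)}\leq C_p\max_{k\leq n_0}\sup_{x>0}|x^k\Phi^{(k)}(x)| .
\end{equation}

\begin{prop}\label{prop:suff}
Let $d\geq2$ and $1<p<\infty$. If $\omega\in\Dhat$ and $[\omega,\nu]_p<\infty$, then $P_\omega$ is bounded on $L^p(\nu)$.
\end{prop}

\begin{proof}
The term $\gamma=0$ in \eqref{eq:decomp} is bounded because $\sigma$ is finite. Choose a real $\chi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}x)^2=1$ for $x>0$, and $\widetilde\chi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. For $n=(n_1,n_2)\in\mathbb Z^2$ put
\[
D^n_{jk}=\chi(2^{-j}\cL)e^{in_12^{-j}\cL}\,\chi(2^{-k}\Lambda)e^{in_22^{-k}\Lambda}.
\]
Apply \eqref{eq:MH} to sums with random signs, first for $\cL$ and then for $\Lambda$. Khintchine's inequality for doubly indexed sums gives
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_{j,k}|D^n_{jk}f|^2\Big)^{1/2}\Big\|_{L^r(S)}\leq C_r(1+|n|)^{2n_0}\|f\|_{L^r(S)},\qquad1<r<\infty .
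\end{equation}

Consider only the pairs $(j,k)$ with $D^0_{jk}\neq0$. For these, if $x_1,x_2\in(1/4,4)$ and $\gamma=(2^jx_1,2^kx_2)$, then $\gamma$ and $\gamma/2$ lie in $\Gamma$, and $R(\gamma)\asymp R_{jk}:=2^{j/2}+2^{k/4}$. Expand in a Fourier series on $[0,2\pi]^2$:
\[
\widetilde\chi(x_1)\widetilde\chi(x_2)K_{(2^jx_1,2^kx_2)}(t,s)=\sum_{n\in\mathbb Z^2}C^n_{jk}(t,s)\,e^{i(n_1x_1+n_2x_2)} .
\]
By Lemma \ref{lem:kernel} and doubling, with a smaller $c$,
\[
|C^n_{jk}(t,s)|\lesssim(1+|n|)^{-2n_0-3}\,\frac{e^{-cR_{jk}(t+s)}}{\wh\omega(1/R_{jk})} .
\]
Denote by $C^n_{jk}$ also the operator with this kernel. If $F,G\in\mathcal F$ and $\Pi_0F=0$, then
\[
\langle P_\omega F,G\rangle_{L^2(\omega)}=\sum_n\sum_{j,k}\langle C^n_{jk}D^n_{jk}F,\,D^0_{jk}G\rangle_{L^2(\omega)} .
\]
Use the Cauchy--Schwarz inequality in $(j,k)$ and H\"older's inequality with $\omega=\nu^{1/p}\sigma^{1/p'}$. Then apply Lemma \ref{lem:vector} for each fixed $\theta$, and \eqref{eq:LP} for each fixed $t$. We obtain
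\[
|\langle P_\omega F,G\rangle_{L^2(\omega)}|\lesssim\sum_{n\in\mathbb Z^2}(1+|n|)^{-3}\,\|F\|_{L^p(\nu)}\|G\|_{L^{p'}(\sigma)},
\]
which proves the proposition.
\end{proof}

Since $[\omega,\omega]_p=1$, this shows that (c) implies (a) in Theorem \ref{thm:main}.

\section{Besicovitch sets and multipliers on thin shells}

We recall the construction of Besicovitch in the form given in \cite[Chapter X, Theorem 1]{St}. For every $\delta>0$ there are an integer $Z$ and rectangles $R_1,\dots,R_Z\subset\R^2$, with sides $1$ and $1/Z$, such that
\begin{equation}\label{eq:bes}
\Big|\bigcup_\ell R_\ell\Big|<\delta\quad\text{and the translates }R_\ell+2v_\ell\text{ are disjoint}.
\end{equation}
Here $v_\ell$ is a suitable unit vector parallel to the long side of $R_\ell$.

\begin{prop}\label{prop:kakeya}
Let $M$ be a compact rank one symmetric space of dimension $n\geq2$, and let $p\in(1,\infty)\setminus\{2\}$. Let $c_0\in\R$, $L_j\to\infty$, $N_j/L_j\to\infty$, and put
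\[
H_j=\frac{-\Delta_M+c_0-N_j^2}{2N_jL_j} .
\]
Let $I_0,I_1$ be nonempty open intervals. Suppose that $\Phi_j$ are functions on the spectrum of $H_j$ such that
\[
|\Phi_j|\leq\tfrac13\ \text{ at its points in }I_0,\qquad|\Phi_j-1|\leq\tfrac13\ \text{ at its points in }I_1 .
\]
Then the operators $\Phi_j(H_j)$ are not uniformly bounded on $L^p(M)$.
\end{prop}

\begin{proof}
Suppose that the norms of $T_j=\Phi_j(H_j)$ are at most $A$. Then $|\Phi_j|\leq A$. Each $T_j$ is its own transpose, so we may assume that $p>2$. Let $\mathcal C$ be the set of those $\Phi\in L^\infty(\R)$ with $|\Phi|\leq A$ almost everywhere, $|\Phi|\leq1/3$ on $I_0$ and $|\Phi-1|\leq1/3$ on $I_1$. This set is weak$^*$ compact and contains no constant function. We shall find a constant in it.

\emph{Step 1: wave packets.} Fix $x_0\in M$. The isotropy group of $x_0$ has positive dimension, so one of its one-parameter subgroups rotates a plane of $T_{x_0}M$ through all angles and preserves the orthogonal complement. Identify $T_{x_0}M$ with $\R^n$ so that this plane is spanned by $e_1,e_2$. Let $\psi$ be the distance from $\exp_{x_0}(-r_0e_1)$, with $r_0>0$ small. Near $x_0$ it is smooth and $|\nabla\psi|=1$, and $\nabla\psi(x_0)=e_1$. For $a\in C_c^\infty(\R^n)$ and large $j$ define
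\[
J_ja(x)=L_j^{n/2}e^{iN_j\psi(x)}a(L_j\exp_{x_0}^{-1}x).
\]
With respect to the Riemannian measure, $\langle J_ja,J_ja'\rangle\to\langle a,a'\rangle$. From the identity
\[
(-\Delta_M-N^2)(e^{iN\psi}f)=e^{iN\psi}\big(-2iN\,\nabla\psi\cdot\nabla f-iN(\Delta_M\psi)f-\Delta_Mf\big)
\]
we get
\[
\|H_jJ_ja-J_j(-i\partial_1a)\|_2=O(1/L_j+L_j/N_j).
\]
This is uniform over the translates $a^s(y)=a(y-se_1)$ with $s$ in a bounded set. Differentiating $e^{isH_j}J_ja^s$ in $s$, we conclude that
\begin{equation}\label{eq:transport}
\|e^{-isH_j}J_ja-J_ja^s\|_2\to0,\qquad s\in\R .
\end{equation}

\emph{Step 2: limiting symbols.} Fix $\alpha\in C_c^\infty(0,1)$ with $\alpha\geq0$ and $\|\alpha\|_2=1$. Fix also a smooth $\beta$ with $\|\beta\|_2=1$, supported in the unit ball of $\R^{n-2}$; it is omitted if $n=2$. Given $\varepsilon,\delta>0$, let $Z$ be as in \eqref{eq:bes} and put
\[
a(y_1,y_2,y')=\varepsilon^{-n/2}Z^{1/2}\,\alpha(y_1/\varepsilon)\,\alpha(Zy_2/\varepsilon)\,\beta(y'/\varepsilon).
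\]
Let $\rho_j$ be the spectral measure of $H_j$ at the vector $J_ja$. By \eqref{eq:transport}, $\int e^{-is\tau}d\rho_j(\tau)\to\langle a^s,a\rangle$. By L\'evy's continuity theorem, $\rho_j$ converges, against bounded continuous functions, to
\[
d\rho(\tau)=\frac\varepsilon{2\pi}|\wh\alpha(\varepsilon\tau)|^2d\tau,
\]
where $\wh\alpha$ is the Fourier transform. This measure is equivalent to Lebesgue measure, since $\wh\alpha$ is entire. As $|\Phi_j|\leq A$, a subsequence of the measures $\Phi_j\rho_j$ converges in the same sense to $\Phi_{\varepsilon,\delta}\,\rho$ for some bounded $\Phi_{\varepsilon,\delta}$. Testing on functions supported in $I_0$ and in $I_1$ shows that $\Phi_{\varepsilon,\delta}\in\mathcal C$. Along this subsequence, by \eqref{eq:transport},
\begin{equation}\label{eq:symbol}
\int e^{-is\tau}\Phi_{\varepsilon,\delta}(\tau)\,d\rho(\tau)=\lim_j\,\langle T_jJ_ja^s,J_ja\rangle .
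\end{equation}

\emph{Step 3: compression.} Let $|s|\geq2\varepsilon$ and $h=|s|/2$. For each $\ell$ choose an element $O_\ell$ of our one-parameter group with $O_\ell(se_1)=2hv_\ell$. Then choose $w_\ell$ in the plane such that $g_\ell(y)=O_\ell y+w_\ell$ maps the support of $a$ into $hR_\ell\times\{|y'|\leq\varepsilon\}$. By \eqref{eq:bes}, the functions $a^s\circ g_\ell^{-1}$ have disjoint supports, while the functions $a\circ g_\ell^{-1}$ are all supported in one set of measure at most $Cs^2\delta\varepsilon^{n-2}$. Consequently, using H\"older's inequality and $p'<2$ for the second estimate,
\begin{align*}
\Big\|\Big(\sum_\ell|a^s\circ g_\ell^{-1}|^2\Big)^{1/2}\Big\|_p&\leq CZ^{1/2}\varepsilon^{-n(1/2-1/p)},\\
\Big\|\Big(\sum_\ell|a\circ g_\ell^{-1}|^2\Big)^{1/2}\Big\|_{p'}&\leq CZ^{1/2}(s^2\delta\varepsilon^{n-2})^{1/2-1/p}.
\end{align*}

Let $k_{\ell,j}$ be the isometry of $M$ obtained by applying $O_\ell$ and then flowing for time $1/L_j$ along a Killing field whose value at $x_0$ is $w_\ell$. In the coordinates $y=L_j\exp_{x_0}^{-1}x$ we have $k_{\ell,j}\to g_\ell$ locally uniformly. Put $F_\ell=(J_ja^s)\circ k_{\ell,j}^{-1}$ and $G_\ell=(J_ja)\circ k_{\ell,j}^{-1}$. Since $T_j$ commutes with isometries, the Marcinkiewicz--Zygmund inequality gives
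\[
Z\,|\langle T_jJ_ja^s,J_ja\rangle|=\Big|\sum_\ell\langle T_jF_\ell,G_\ell\rangle\Big|\leq A\Big\|\Big(\sum_\ell|F_\ell|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_\ell|G_\ell|^2\Big)^{1/2}\Big\|_{p'}.
\]
The powers of $L_j$ in the two norms cancel, and their product converges to the product of the two Euclidean norms above. By \eqref{eq:symbol},
\[
\Big|\int e^{-is\tau}\Phi_{\varepsilon,\delta}(\tau)\,d\rho(\tau)\Big|\leq CA\Big(\frac{s^2\delta}{\varepsilon^2}\Big)^{1/2-1/p},\qquad|s|\geq2\varepsilon .
\]

\emph{Step 4: conclusion.} The measure $\rho$ does not depend on $\delta$. Letting $\delta\to0$, we find $\Phi_\varepsilon\in\mathcal C$ such that the Fourier transform of $\Phi_\varepsilon(\tau)|\wh\alpha(\varepsilon\tau)|^2$ is supported in $[-2\varepsilon,2\varepsilon]$. Let $\Phi\in\mathcal C$ be a weak$^*$ limit point of $\Phi_\varepsilon$ as $\varepsilon\to0$. Since $|\wh\alpha(\varepsilon\tau)|^2\to|\wh\alpha(0)|^2\neq0$ boundedly, the Fourier transform of $\Phi$ is supported at the origin. A bounded function with this property is constant, which is the desired contradiction.
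\end{proof}

\section{Non-doubling weights and the proofs of Theorems \ref{thm:main} and \ref{thm:two}}

In this section $d\geq3$, and we use only the profiles with $\gamma=(\lambda,\lambda)$. We parametrize them by $\kappa=(\lambda+c_0)^{1/2}$, where $c_0=(d-2)^2/4$, and denote them by $\varphi_\kappa$. Fix $\kappa_0\geq1$ so large that $(\lambda,\lambda)\in\Gamma$ for $\kappa\geq\kappa_0$. The first lemma says that these profiles form, very nearly, an exponential family.

\begin{lem}\label{lem:exp}
There is $C>0$ such that, for $\kappa'\geq\kappa\geq\kappa_0$ and all $t>0$,
\[
e^{-(\kappa'-\kappa)t}\leq\frac{\varphi_{\kappa'}(t)}{\varphi_\kappa(t)}\leq\Big(\frac{\kappa'}\kappa\Big)^Ce^{-(\kappa'-\kappa)t}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:riccati}, the nonnegative function $w_\kappa=-\varphi_\kappa'/\varphi_\kappa+b/2$ solves
\[
w'=w^2-\kappa^2-q,\qquad q=\frac{b^2}4-\frac{b'}2-c_0 .
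\]
The function $q$ is nonnegative and nonincreasing, and $q(t)\lesssim t^{-2}$. If $w_\kappa<\kappa$ at some point, then $w_\kappa$ later becomes negative. If $w_\kappa>(\kappa^2+q)^{1/2}$ at some point, then it blows up. Hence $\kappa\leq w_\kappa\leq(\kappa^2+q)^{1/2}$.

The difference $z=w_{\kappa'}-w_\kappa$ is bounded at infinity and solves the linear equation $z'=(w_{\kappa'}+w_\kappa)z-(\kappa'^2-\kappa^2)$. Therefore
\[
z(t)=(\kappa'^2-\kappa^2)\int_t^\infty\exp\Big(-\int_t^s(w_{\kappa'}+w_\kappa)\Big)ds,
\]
and so $(\kappa'-\kappa)(1+q(t)/\kappa^2)^{-1/2}\leq z(t)\leq\kappa'-\kappa$. Since $\log(\varphi_{\kappa'}/\varphi_\kappa)(t)=-\int_0^tz$, we obtain
\[
0\leq\log\frac{\varphi_{\kappa'}(t)}{\varphi_\kappa(t)}+(\kappa'-\kappa)t\leq(\kappa'-\kappa)\int_0^\infty\min\Big(1,\frac{q(s)}{\kappa^2}\Big)ds\leq C\,\frac{\kappa'-\kappa}\kappa .
\]
Subdividing $[\kappa,\kappa']$ finely gives the lemma.
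\end{proof}

Fix a radial weight $\omega$ and $1<p<\infty$. Put $e_\kappa=\varphi_\kappa/\|\varphi_\kappa\|_{L^p(\omega)}$ and consider the probability measures $\pi_\kappa=e_\kappa^p\,\omega$. Let $\bar t(\kappa)$ and $v(\kappa)>0$ be the mean and the variance of $t$ under $\pi_\kappa$. They are finite by Lemma \ref{lem:profile}(b), and continuous in $\kappa$ by Lemma \ref{lem:exp}. The latter also gives, for every $\varepsilon>0$,
\[
\int_{t>2\varepsilon}t^2\,d\pi_\kappa\leq C_\varepsilon\kappa^{Cp}e^{-p\varepsilon\kappa}.
\]
Hence $\bar t(\kappa)\to0$ and $v(\kappa)\to0$ as $\kappa\to\infty$.

For $\kappa\geq2\kappa_0$ and $|h|\leq\kappa/2$, let $\pi_{\kappa,h}$ be the probability measure proportional to $e^{-pht}\pi_\kappa$, and put $f_\kappa(h)=\log\int e^{-pht}d\pi_\kappa$. By Lemma \ref{lem:exp} we have $\pi_{\kappa,h}\asymp\pi_{\kappa+h}$. The variance of a probability measure is $\frac12\iint(t-s)^2$, so these two measures have comparable variances. Since $-f_\kappa'(h)/p$ and $f_\kappa''(h)/p^2$ are the mean and the variance of $\pi_{\kappa,h}$,
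\begin{equation}\label{eq:var}
f_\kappa''(h)\asymp v(\kappa+h),\qquad|h|\leq\kappa/2 .
\end{equation}

\begin{lem}\label{lem:doubling}
If $\limsup_{\kappa\to\infty}\kappa^2v(\kappa)<\infty$, then $\omega\in\Dhat$.
\end{lem}

\begin{proof}
Let $\kappa$ be large and let $t_*$ be the mean of $\pi_{\kappa,\kappa/2}$. By \eqref{eq:var}, $|t_*-\bar t(\kappa)|\lesssim1/\kappa$. Also
\[
|\bar t(3\kappa/2)-t_*|\leq\int|t-t_*|\,d\pi_{3\kappa/2}\lesssim\int|t-t_*|\,d\pi_{\kappa,\kappa/2}\lesssim1/\kappa .
\]
Sum these estimates over $\kappa,\frac32\kappa,\frac94\kappa,\dots$ and use that $\bar t$ tends to $0$. This gives $\bar t(\kappa)\leq C_1/\kappa$. By Markov's inequality $\pi_\kappa((0,2C_1/\kappa))\geq1/2$, whence
\[
\int\varphi_\kappa^p\,d\omega\leq2\,\wh\omega(2C_1/\kappa).
\]
On the other hand, $\varphi_\kappa(t)\geq e^{-\kappa t}\varphi_{\kappa_0}(t)\gtrsim1$ for $t\leq4C_1/\kappa$. Therefore $\wh\omega(4C_1/\kappa)\lesssim\wh\omega(2C_1/\kappa)$. This is the doubling condition for small $t$, and for the remaining $t$ it is trivial.
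\end{proof}

The next lemma produces the thin windows described in the Introduction. Distances are taken in $L^p(\omega)$.

\begin{lem}\label{lem:window}
Suppose that $\omega\notin\Dhat$. There are $c>0$ and sequences $L_j\to\infty$ and $N_j$, with $N_j/L_j\to\infty$, such that:
\begin{itemize}
\item[(a)] $\operatorname{dist}(e_{N_j+L_j},\C e_{N_j})\geq c$ for all $j$;
\item[(b)] for every $\varepsilon>0$ there is $\delta>0$ such that, for all large $j$ and $i\in\{0,1\}$,
\[
\|e_\kappa-e_{N_j+iL_j}\|\leq\varepsilon\quad\text{whenever}\quad|\kappa-N_j-iL_j|\leq\delta L_j .
\]
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:doubling} there are $\kappa_j\to\infty$ with $\kappa_j^2v(\kappa_j)\to\infty$. Let $N_j$ be a point at which the function
\[
(\kappa_j/4-|\kappa-\kappa_j|)\,v(\kappa)^{1/2},\qquad|\kappa-\kappa_j|\leq\kappa_j/4,
\]
attains its maximum. Put $L_j=v(N_j)^{-1/2}$ and $D_j=\kappa_j/4-|N_j-\kappa_j|$. Then $L_j\to\infty$, $N_j\geq3D_j$, and $D_j/L_j\geq\kappa_jv(\kappa_j)^{1/2}/4\to\infty$. By maximality,
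\[
v(\kappa)\leq4L_j^{-2}\qquad\text{for }|\kappa-N_j|\leq D_j/2 .
\]

Under $\pi_{N_j}$ the variable $x_j=L_j(\bar t(N_j)-t)$ has mean $0$ and variance $1$. By \eqref{eq:var} and the last estimate,
\[
\log\int e^{p\tau x_j}\,d\pi_{N_j}\leq C\tau^2,\qquad|\tau|\leq D_j/(2L_j).
\]
Along a subsequence, the laws of $x_j$ therefore converge to a probability measure $\rho$ on $\R$, and the integrals of all continuous functions of exponential growth converge. In particular $\rho$ has variance $1$. The functions $u_\tau(x)=e^{\tau x}/\|e^{\tau x}\|_{L^p(\rho)}$ depend continuously on $\tau$ in $L^p(\rho)$, and $u_0,u_1$ are linearly independent.

Since $L_j/N_j\to0$, Lemma \ref{lem:exp} gives
\[
e_{N_j+\tau L_j}=(1+o(1))\,e_{N_j}\,\frac{e^{\tau x_j}}{\|e^{\tau x_j}\|_{L^p(\pi_{N_j})}},
\]
uniformly in $t>0$ and $|\tau|\leq2$. Hence
\[
\|e_{N_j+\tau L_j}-z\,e_{N_j+\tau'L_j}\|_{L^p(\omega)}\to\|u_\tau-z\,u_{\tau'}\|_{L^p(\rho)},
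\]
uniformly for $|\tau|,|\tau'|,|z|\leq2$. Both assertions follow, after finitely many $j$ are discarded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that (b) implies (c). Suppose that $Q$ is a bounded projection of $L^p(\omega)$ onto $A^p_\omega$ and that $\omega\notin\Dhat$. We regard functions on $M$ as functions on $S$. Let $D=(-\Delta_M+c_0)^{1/2}$ and let $\mathcal E_\kappa$ be its eigenspaces, so that $\mathcal E_\kappa\subset\cH_{(\lambda,\lambda)}$.

Given functions $g\in L^p(\omega)$ and $a\in L^{p'}(\omega)$ of the variable $t$, define an operator $T$ on $L^p(M)$ by
\[
\langle Tf,h\rangle=\iint Q(g\otimes f)(t,\theta)\,a(t)\,\overline{h(\theta)}\,d\omega(t)\,d\theta .
\]
Its norm is at most $\|Q\|\,\|g\|_p\|a\|_{p'}$. Average the conjugates of $T$ over the isometry group of $M$. The spaces $\mathcal E_\kappa$ are irreducible and pairwise inequivalent under this group \cite[Chapter V]{H}. By Schur's lemma the average is a multiplier $\Phi(D)$, which satisfies the same norm bound, and $\Phi(\kappa)$ is the mean of $\langle TY,Y\rangle$ over an orthonormal basis of $\mathcal E_\kappa$.

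Since $Q(g\otimes Y)$ is harmonic, \eqref{eq:component} shows that
\[
\Phi(\kappa)=\ell_\kappa(g)\int a\,e_\kappa\,d\omega
\]
for a linear functional $\ell_\kappa$ which does not depend on $a$. Taking $a=e_\kappa^{p-1}$ gives $\|\ell_\kappa\|\leq\|Q\|$. Since $Q$ fixes $e_\kappa\otimes Y$, we have $\ell_\kappa(e_\kappa)=1$.

Now let $N_j,L_j,c$ be as in Lemma \ref{lem:window} and take $g=e_{N_j+L_j}$. By the Hahn--Banach theorem we can choose $a$ with
\[
\|a\|_{p'}\leq1/c,\qquad\int a\,e_{N_j}\,d\omega=0,\qquad\int a\,e_{N_j+L_j}\,d\omega=1 .
\]
The resulting multipliers $\Phi_j(D)$ have norm at most $\|Q\|/c$ on $L^p(M)$. Let $\varepsilon,\delta$ be as in Lemma \ref{lem:window}(b), with $j$ large. If $|\kappa-N_j|\leq\delta L_j$, then $|\Phi_j(\kappa)|\leq\|Q\|\varepsilon/c$. If $|\kappa-N_j-L_j|\leq\delta L_j$, then
\[
|\ell_\kappa(g)-1|\leq\|Q\|\varepsilon\qquad\text{and}\qquad\Big|\int a\,e_\kappa\,d\omega-1\Big|\leq\varepsilon/c .
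\]
For $\varepsilon$ small we thus have $|\Phi_j|\leq1/3$ in the first range and $|\Phi_j-1|\leq1/3$ in the second.

Finally, the operator $H_j$ of Proposition \ref{prop:kakeya} is an increasing function of $D$, and $\kappa=N_j+\tau L_j$ corresponds to the value $\tau+\tau^2L_j/(2N_j)$. For large $j$ the hypotheses of that proposition therefore hold with $I_i=(i-\delta/2,i+\delta/2)$. Its conclusion contradicts the uniform bound on $\Phi_j(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Sufficiency is Proposition \ref{prop:suff}. Conversely, suppose that $P_\omega$ is bounded on $L^p(\nu)$. Testing on the functions $g\otimes Y$, we see from \eqref{eq:decomp} that
\begin{equation}\label{eq:test}
\|\varphi_\gamma\|_{L^p(\nu)}\|\varphi_\gamma\|_{L^{p'}(\sigma)}\lesssim\int\varphi_\gamma^2\,d\omega
\end{equation}
for all $\gamma$ in the joint spectrum. The case $\gamma=0$ shows that $\sigma$ is a radial weight. By duality $P_\omega$ is bounded on $L^{p'}(\sigma)$ as well. Hence $A^p_\nu$ and $A^{p'}_\sigma$ are complemented, and $\nu,\sigma\in\Dhat$ by Theorem \ref{thm:main}.

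The function $h=\wh\nu^{1/p}\,\wh\sigma^{1/p'}$ is therefore doubling, and $\wh\omega\leq h$ by H\"older's inequality. Let $\gamma=(\lambda,\lambda)$, with $\lambda>0$ an eigenvalue of $-\Delta_M$. By \eqref{eq:test} and Lemma \ref{lem:profile}, for every $n\geq0$ and with a constant independent of $n$,
\[
h(1/R)\lesssim\int e^{-cRt}\,d\omega\leq\wh\omega(2^n/R)+\sum_{l\geq n}e^{-c2^l}h(2^{l+1}/R).
\]
Since $h$ is doubling, the last sum can be absorbed if $n$ is fixed large enough. Thus $h(2^n/R)\lesssim\wh\omega(2^n/R)$. The values of $R$ which occur tend to infinity with bounded consecutive ratios, so $h\asymp\wh\omega$ on $(0,\infty)$. This says that $[\omega,\nu]_p<\infty$ and that $\omega\in\Dhat$.
\end{proof}

\section{Appendix}

We justify the remaining entry of the table, which shows that the hypothesis $d\geq3$ cannot be dropped. The argument is an instance of Lusky's block technique \cite{Lu,HL}, and we claim no novelty for it.

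\begin{prop}
For every radial weight $\omega$ on $\mathbb D$ and $1<p<\infty$, the space $A^p_\omega$ is complemented in $L^p(\omega)$.
\end{prop}

\begin{proof}
For real $k\geq0$, let $e_k(t)$ be the function $e^{-kt}$ normalized in $L^p(\omega)$, and let $\pi_k=e_k^p\,\omega$. Starting from $k_0=0$, define $t_j$ and $k_{j+1}>k_j$ by
\[
\pi_{k_j}((0,t_j))=1/3,\qquad\pi_{k_{j+1}}((0,t_j))=2/3 .
\]
Since $\pi_k$ is continuous in total variation, $k_j\uparrow\infty$, and hence $t_j\downarrow0$. Put $t_{-1}=\infty$ and $S_i=[t_i,t_{i-1})$. The density of $\pi_{k_j}$ with respect to $\pi_{k_i}$ is monotone. Comparing with $\pi_{k_i}$, we get
\[
\pi_{k_j}((0,t_i))\leq\pi_{k_j}(S_i)\quad(j\leq i),\qquad\pi_{k_j}([t_{i-1},\infty))\leq\pi_{k_j}(S_i)\quad(j\geq i).
\]
By iteration $\pi_{k_j}(S_i)\leq2^{-|i-j|}$. Minkowski's inequality on each $S_i$ and Young's inequality now give
\begin{equation}\label{eq:blocks}
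\Big\|\sum_ja_je_{k_j}\Big\|_{L^p(\omega)}\lesssim\|a\|_{\ell^p},\qquad\Big\|\sum_ja_je_{k_j}^{p-1}\Big\|_{L^{p'}(\omega)}\lesssim\|a\|_{\ell^{p'}} .
\end{equation}
The same monotonicity, used on $[t_j,\infty)$, gives $e_{k_j}(t_j)^p\leq2e_{k_{j+1}}(t_j)^p$.

Let $\Delta_j$ be the Fourier projection onto the frequencies in $[k_j,k_{j+1})$. By M.~Riesz's theorem these projections are uniformly bounded on $L^p(S^1)$. Let $U_\tau$ multiply the $k$-th Fourier coefficient by $e^{-\tau k}$. On the range of $\Delta_j$, its $L^p$ norm is at most $e^{-\tau k_j}$ for $\tau\geq0$ and at most $e^{-\tau k_{j+1}}$ for $\tau\leq0$, because after a modulation it is a multiple of a Poisson integral. For $F\in L^p(\omega)$ define
\[
w_j=3\int_{(0,t_j)}U_{t_j-s}\Delta_jF(s,\cdot)\,d\pi_{k_j}(s),\qquad QF(t,\cdot)=\sum_jU_{t-t_j}w_j .
\]
Put $a_j=\int\|F(s,\cdot)\|_p\,e_{k_j}^{p-1}\,d\omega$. Then $\|w_j\|_p\lesssim e_{k_j}(t_j)\,a_j$, and so
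\[
\|U_{t-t_j}w_j\|_p\lesssim a_j\big(e_{k_j}(t)+e_{k_{j+1}}(t)\big).
\]
By \eqref{eq:blocks} and duality, $\|QF\|_{L^p(\omega)}\lesssim\|a\|_{\ell^p}\lesssim\|F\|_{L^p(\omega)}$. The function $QF$ is holomorphic, and if $F$ is harmonic it is the holomorphic part of $F$, constant term included. Hence $F\mapsto QF+\overline{Q\overline F}-(QF)(0)$ is a bounded projection onto $A^p_\omega$.
\end{proof}

\section{Use of Artificial Intelligence}

This article, including its proofs, was produced by an AI system.

\end{document}
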